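\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mtf}{\mathcal{N}}
\newcommand{\mf}{\mathfrak}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[The definable Jordan--Chevalley decomposition]{A short proof of the Jordan--Chevalley decomposition of definable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Conversano's Jordan--Chevalley decomposition of groups definable in an arbitrary o-minimal structure. We show that every ind-definable subgroup mapping onto the semisimple quotient contains a Levi subgroup. The decomposition then follows from two applications of Frattini's argument.
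\end{abstract}

\maketitle

\section{Introduction}

A linear algebraic group in characteristic $0$ is assembled from a unipotent group, a torus, a semisimple group and a finite group. This is the counterpart for groups of the Jordan decomposition of a matrix.

\begin{fact}
Let $G$ be a complex linear algebraic group with unipotent radical $N$. Then $G=FNTS$, where $T$ is a torus, $S$ is a connected semisimple group commuting with $T$, and $F$ is a finite group normalizing both.
\end{fact}

Conversano \cite{C25} extended this to all groups definable in o-minimal structures, many of which are neither algebraic nor linear. We give a shorter proof of her theorem. For background on definable groups, see \cite{CO}.

Each of the three connected factors needs a substitute. The unipotent radical is replaced by $\mtf(G)$, the largest normal definable torsion-free subgroup \cite[Prop.~2.1]{CP1}. Tori are replaced by \emph{$0$-groups}: definable groups $T$ such that the o-minimal Euler characteristic $E(T/B)$ vanishes for every proper definable subgroup $B$. A maximal $0$-subgroup is called a \emph{$0$-Sylow}.

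The third factor need not be definable: it can be the universal cover of $\SL_2(\R)$ \cite[Ex.~2.10]{CP1}. It is however \emph{ind-definable}, that is, a countable union of definable sets. Recall that the \emph{solvable radical} $R$ of $G$ is its largest solvable normal definably connected subgroup, and that a definably connected group is \emph{semisimple} if its solvable radical is trivial. Items (ii) and (iii) below are the definitions of \cite{C25}.

\begin{dfn}\label{dfn:levi}
Let $G$ be definably connected, with solvable radical $R$.
\begin{enumerate}
\item[(i)] A \emph{supplement} in $G$ is an ind-definable subgroup $H$ with $G=RH$.
\item[(ii)] An ind-definable group $S$ is \emph{locally definably connected} if it has no proper subgroup $P$ such that every definable $X\subseteq S$ has definable intersection with $P$ and meets finitely many cosets of $P$.
\item[(iii)] An \emph{ind-definable Levi subgroup} of $G$, or \emph{Levi subgroup} for short, is a locally definably connected supplement which is minimal among the perfect subgroups $P$ with $G=RP$.
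\end{enumerate}
\end{dfn}

\begin{theo}[{\cite[Theorem 1.4]{C25}}]\label{theo:main}
Let $G$ be a definable group, $R$ its solvable radical and $N=\mtf(G)$.
\begin{enumerate}
\item Every Levi subgroup $S$ of $G^0$ commutes with some $0$-Sylow $T$ of $R$, and every $0$-Sylow $T$ of $R$ commutes with some Levi subgroup $S$ of $G^0$. For any such pair, $R=NT$ and
\[
G^0=NTS.
\]
\item For any such pair there is a finite subgroup $F$ of $N_G(T)\cap N_G(S)$ with $G=FG^0$. Every product of groups taken from $\{F,N,T,S\}$ is a subgroup of $G$.
\end{enumerate}
\end{theo}

The proof in \cite{C25}, the only one we know of, first obtains Levi subgroups by induction on dimension, starting from the theorem of Conversano and Pillay for expansions of fields \cite{CP2}. It then runs further inductions along the tower $G_{i+1}=G_i/Z(G_i)^0$, with several cases, and treats the two halves of (1) separately. It also draws on a description of definable $p$-groups. We replace these steps by a single property of Levi subgroups, item (1) of the next theorem.

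\begin{theo}\label{theo:levi}
Every definably connected group $G$ has a Levi subgroup $S$ with the following properties.
\begin{enumerate}
\item Every supplement in $G$ contains a conjugate of $S$. In particular, the Levi subgroups of $G$ are the conjugates of $S$.
\item If $G$ is normal in a definable group $\Gamma$, then $N_\Gamma(S)$ is definable.
\end{enumerate}
\end{theo}

Given this, Theorem \ref{theo:main} takes a few lines. By Frattini's argument $N_G(T)^0$ is a supplement, so it contains a Levi subgroup, and it centralizes $T$. All commuting pairs $(T,S)$ are conjugate, so a second Frattini argument shows that the normalizer of a pair meets every component of $G$.

Existence and conjugacy of Levi subgroups are \cite[Theorem 1.3]{C25}, and the definability of their normalizers is also shown in that paper. Fr\'econ \cite{Fr} had earlier derived a Levi decomposition in arbitrary o-minimal structures from his linearity theorem for $G/Z(G)$. We assume no result of \cite{C25} or \cite{Fr}, nor the main theorems of \cite{CP2}. We do borrow two ideas. As in \cite{CP2,C25}, we construct $S$ by pulling back a semisimple group from a quotient and taking commutators; here this is done in one step, by dividing out the hypercenter. The combination of Frattini's argument with the centrality of normal $0$-subgroups is used in \cite{C25} for one half of (1), in the linear factors of a centerless group. Theorem \ref{theo:levi}(1) lets us apply it to $G$ itself.

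\medskip
Section 2 collects what we need on $0$-groups and produces the finite subgroup. Section 3 deals with supplements in centerless groups. Theorem \ref{theo:levi} is proved in Section 4 and Theorem \ref{theo:main} in Section 5.

Groups are definable, with parameters, in an arbitrary o-minimal structure $\M$. As in \cite[\S 2]{CP2}, whose notion is the one adopted in \cite{C25}, ind-definable sets are understood in a saturated model. So we take $\M$ to be $\aleph_1$-saturated, and return to other models in Remark \ref{rem:descent}. Thus every countable cover of a definable set by definable sets has a finite subcover. Quotients of definable groups are definable \cite[Theorem 7.2]{Ed}, and so are centralizers of arbitrary subsets, by the descending chain condition \cite{Pi}. We write $H^{(j)}$ for the terms of the derived series of $H$. They are ind-definable whenever $H$ is.

\section{$0$-groups and disconnected groups}

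We rely on the following standard results.

\begin{fact}\label{fact:basic}
Let $G$ be a definable group.
\begin{enumerate}
\item \cite{St} If $G$ is abelian and definably connected, then it is divisible, and its $n$-torsion is finite for every $n\geq1$.
\item \cite{St} Every $0$-group is abelian and definably connected. The $0$-Sylows of $G$ are conjugate. If $E(G)=0$, they are infinite and $G$ has elements of every prime order.
\item \cite[Introduction]{PPS1}, \cite[2.4, 2.11]{PS} If $E(G)\neq0$, then $G^0$ is torsion-free. Torsion-free definable groups are solvable and definably connected.
\item \cite[Prop.~3.1]{C13} If $G$ is solvable and definably connected, then $G=\mtf(G)T$ for every $0$-Sylow $T$ of $G$.
\item \cite[3.1]{HPP} If $G$ is semisimple, then it is perfect.
\end{enumerate}
\end{fact}

The next lemma corresponds to \cite[Lemma 1.9, Prop.~5.1]{C25}.

\begin{lem}\label{lem:frattini}
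Let $T$ be a $0$-Sylow of a normal definable subgroup $H$ of a definable group $G$. Then $G=N_G(T)H$, and $N_G(T)^0$ centralizes $T$.
\end{lem}

\begin{proof}
Any conjugate of $T$ in $G$ is a $0$-Sylow of $H$, hence is conjugate to $T$ by an element of $H$. This gives the first claim.

Let $B$ be the centralizer of $N_G(T)^0$ in $T$. A definably connected group acts trivially on a finite set, so $B$ contains all the torsion of $T$. If $B\neq T$, then $E(T/B)=0$, so there are $x\in T\setminus B$ and $n\geq1$ with $x^n\in B^0$. Write $x^n=y^n$ with $y\in B^0$. Then $xy\inv$ is torsion, so $x\in B$, a contradiction.
\end{proof}

The following statement is due to Borel and Serre \cite{BS} for algebraic groups, and is contained in \cite[Theorem 1.8]{C25} for definable groups. We use the classical device of averaging over a transversal.

\begin{prop}\label{prop:finite}
Every definable group $G$ has a finite subgroup $F$ such that $G=FG^0$.
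\end{prop}

\begin{proof}
We use induction on $\dim G$, and may assume that $G$ is infinite. There is an infinite abelian definably connected subgroup $A$ with $G=N_G(A)G^0$. Indeed, if $E(G^0)=0$, take a $0$-Sylow of $G^0$. Otherwise $G^0$ is torsion-free and solvable, and we take $A=Z(C_{G^0}(D))$, where $D$ is the last non-trivial term of its derived series.

The induction hypothesis for $N_G(A)/A$ gives a subgroup $B$ of $N_G(A)$, containing $A$ with finite index $n$, such that $G=BG^0$. Choose coset representatives $\tau\colon B/A\to B$ and define $f\colon B\to A$ by
\[
f(g)=\prod_{x\in B/A} g\,\tau(x)\,\tau(gx)\inv .
\]
Then $f(gh)=gf(h)g\inv f(g)$, so $F=f\inv(e)$ is a subgroup. For $a\in A$ we have $f(ag)=a^nf(g)$. Hence $F\cap A$ is the $n$-torsion of $A$, and $F$ is finite. Since $A$ is divisible, $F$ meets every coset of $A$ in $B$. Therefore $G=FG^0$.
\end{proof}

\section{Centerless groups}

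In this section we prove that a centerless definably connected group has a definable semisimple supplement, a conjugate of which lies in every supplement.

\begin{lem}\label{lem:supp}
Let $G$ be definably connected.
\begin{enumerate}
\item[(a)] $G$ has no proper ind-definable subgroup of finite index.
\item[(b)] If $H$ is a supplement in $G$ and $M$ is a normal definably connected subgroup, then $H\cap M$ is a supplement in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Such a subgroup and its complement are both ind-definable, hence definable by saturation.

(b) The group $H\cap MR$ maps onto $MR/R$, which is semisimple and therefore perfect. So all terms of its derived series map onto $MR/R$. One of them lies in $M$, because $MR/M$ is solvable. Thus $M=(R\cap M)(H\cap M)$, and by (a) we may replace $R\cap M$ by $(R\cap M)^0$.
\end{proof}

Below, $K$ is a definable real closed field. The structure induced on $K$ is o-minimal, so definable choice is available in it. Definable subgroups of $\GL_n(K)$ have Lie algebras, which determine the definably connected ones \cite[\S 2]{PPS1}.

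\begin{fact}\label{fact:linear}\leavevmode
\begin{enumerate}
\item \cite[Theorems 3.1, 3.2]{PPS1} A centerless definably connected group is definably isomorphic to a finite direct product of definable groups $G_i\leq\GL_{n_i}(K_i)$, where the $K_i$ are definable real closed fields.
\item \cite{PPS1,PPS3}, see \cite[Fact 1.5]{CP2}. A definably connected subgroup of $\GL_n(K)$ is semisimple if and only if its Lie algebra is, and it is then semialgebraic. Every semisimple subalgebra of $\mf{gl}_n(K)$ is the Lie algebra of such a group.
\item \cite[Theorem 3.1]{Ba} If $G\leq\GL_n(K)$ is definably connected with Lie algebra $\mf g$, then $[G,G]$ is a definably connected semialgebraic group with Lie algebra $[\mf g,\mf g]$.
\end{enumerate}
\end{fact}

We start with affine groups. The tools are classical: Weyl's theorem, and the fixed point of a group of Euclidean isometries with a bounded orbit.

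\begin{lem}\label{lem:affine}
Let $Q\leq\GL_n(K)$ be a semisimple definable group acting irreducibly on $V=K^n$. Every supplement $H$ in $V\rtimes Q$ contains a conjugate of $Q$.
\end{lem}

\begin{proof}
Assume $Q$ is non-trivial, and regard $V\rtimes Q$ as a group of affine maps. The group $W=H\cap V$ of translations in $H$ is $Q$-invariant. By saturation and definable choice, there is a definable map $c\colon Q\to V$ such that each $h_q\colon v\mapsto qv+c(q)$ lies in $H$. It suffices to find $p\in V$ with
\begin{equation}\label{eq:p}
h_q(p)-p\in W\quad\text{for all }q\in Q,
\end{equation}
since $H$ then contains the stabilizer of $p$. If $W=V$, any $p$ will do. If $W=0$, then $H=\{h_q:q\in Q\}$ is a definable semisimple subgroup of $\GL_{n+1}(K)$. By Weyl's theorem $V$ has an $H$-invariant complement in $K^{n+1}$, so $H$ fixes a point. Assume from now on that $0\neq W\neq V$.

By saturation $K$ contains a copy of $\R$, and finite elements of $K$ have standard parts. There are finitely many real semisimple Lie algebras of each dimension, and each has finitely many $n$-dimensional representations. So $\mf{gl}_n(\R)$ has finitely many conjugacy classes of semisimple subalgebras. By Tarski's transfer principle and Fact \ref{fact:linear}(2), we can choose coordinates in which $Q$ is defined over $\R$, and is orthogonal if it is bounded.

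\medskip
\emph{Step 1. If $w\in W$ and $|v|\leq|w|$, then $v\in W$.}

Let $\Sigma(w)$ be the set of sums $\sum_{i=1}^n(q_iw-q_i'w)$ with $q_i,q_i'\in Q$. Work first over $\R$, with $|w|=1$. The tangent spaces of the orbit $Qw$ span a non-zero invariant subspace, so $n$ of them span $\R^n$. Hence $(q_1,\dots,q_n)\mapsto\sum q_iw$ is a submersion at some point, and $\Sigma(w)$ contains a ball around $0$. By the implicit function theorem one radius works for all vectors near $w$, and by compactness one radius $1/m$, with $m\in\mathbb N$, works for all unit vectors. By transfer and homogeneity, $\Sigma(w)$ contains the ball of radius $|w|/m$ for every $w\in V$. If $w\in W$, the group $W$ contains $m\Sigma(w)$, as required.

\medskip
As $W\neq V$, Step 1 shows that $W$ is bounded. Since $W$ is invariant and spans $V$, the group $Q$ is bounded too. So $Q$ is orthogonal and definably compact.

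\medskip
\emph{Step 2. The map $c$ is bounded.}

It is continuous on a dense open definable set $\Omega\subseteq Q$, and $Q=\Omega\Omega$ by density. Put $\Omega_r=\{q\in\Omega:|c(q)|<r\}$. The sets $\Omega_r\Omega_r$ form an increasing definable open cover of $Q$, so one of them equals $Q$. Since $c(ab)-c(a)-ac(b)\in W$ for all $a,b\in Q$, the map $c$ is bounded.

\medskip
\emph{Step 3. Choice of $p$.}

By Step 2 and o-minimality, we can define in $K$
\[
\delta(p)=\sup_{q\in Q}|h_q(p)-p|,\qquad d=\inf_{p\in V}\delta(p).
\]
If $|w|>d$ for some $w\in W$, then any $p$ with $\delta(p)<|w|$ satisfies \eqref{eq:p}, by Step 1. Suppose instead that $|w|\leq d$ for all $w\in W$. Then $d>0$, and after moving the origin and rescaling we have $d=1$ and $\delta(0)\leq2$. So $|h(0)|\leq3$ for all $h\in H$. Taking standard parts, $H$ acts on $\R^n$ by isometries, with a bounded orbit. It fixes the center $p\in\R^n$ of the smallest ball containing that orbit. Then every $h_q(p)-p$ is infinitesimal, and $\delta(p)\leq1/2<d$, a contradiction.
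\end{proof}

\begin{rem}
If $H$ is definable, $W$ is a subspace and the first paragraph is the whole proof. Steps 1--3 are needed because Definition \ref{dfn:levi} involves subgroups that need not be definable. For instance, let $\mathcal O$ be the ring of finite elements of $K$. Then $\mathcal O^3\rtimes\SO_3(K)$ is a perfect supplement in $K^3\rtimes\SO_3(K)$ with full Lie algebra, but it contains the stabilizer of $p$ only for $p\in\mathcal O^3$. This is why we do not argue with the Lie algebra of $H$, as is done at the corresponding point of \cite{C25}.
\end{rem}

The next step follows the usual proof of Mal'cev's conjugacy theorem.

\begin{lem}\label{lem:unipotent}
Let $G=U\rtimes S\leq\GL_n(K)$, with $U$ unipotent algebraic and $S$ definable semisimple. Every supplement $H$ in $G$ contains a conjugate of $S$.
\end{lem}

\begin{proof}
We use induction on $\dim U$, the case of trivial $U$ being clear. Choose an irreducible quotient $V=U/U_1$ of the $K$-linear $S$-module $U/[U,U]$. Let $J$ be the kernel of the action of $S$ on $V$, and let $Q=S/J\leq\GL(V)$. By Lemma \ref{lem:affine}, after conjugating $H$ we may assume that its image in $V\rtimes Q$ contains $Q$. The preimage of $Q$ in $G$ is $G_1=U_1\rtimes S$, so $H\cap G_1$ maps onto $S/J$.

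The subgroup $U_1\rtimes J^0$ of $G_1$ is normal in $G$ and has solvable radical $U_1$. By Lemma \ref{lem:supp}(b), its intersection with $H$ maps onto $J^0$. So the image of $H\cap G_1$ in $S$ has finite index, and equals $S$ by Lemma \ref{lem:supp}(a). Thus $H\cap G_1$ is a supplement in $G_1$, and the induction hypothesis applies.
\end{proof}

\begin{prop}\label{prop:centerless}
A centerless definably connected group $G$ has a definable semisimple supplement $S$ such that every supplement contains a conjugate of $S$.
\end{prop}

\begin{proof}
Write $G=\prod G_i$ as in Fact \ref{fact:linear}(1). Let $\mf g_i=\mf r_i\oplus\mf s_i$ be a Levi decomposition of the Lie algebra of $G_i$. Then $[\mf g_i,\mf g_i]=[\mf g_i,\mf r_i]\oplus\mf s_i$, and $[\mf g_i,\mf r_i]$ consists of nilpotent matrices \cite[Ch.~I, \S5.3]{Bou}. By Fact \ref{fact:linear}(2) and (3),
\[
[G_i,G_i]=U_i\rtimes S_i,
\]
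where $U_i=\exp[\mf g_i,\mf r_i]$ and $S_i$ is the semisimple group with Lie algebra $\mf s_i$. Put $S=\prod S_i$. Since $G/R$ is perfect, $G=R[G,G]=RS$. If $H$ is a supplement, then Lemmas \ref{lem:supp}(b) and \ref{lem:unipotent} show that $H\cap[G_i,G_i]$ contains a $G_i$-conjugate of $S_i$ for each $i$. Hence $H$ contains a conjugate of $S$.
\end{proof}

\section{A Levi decomposition}

\begin{proof}[\textbf{Proof of Theorem \ref{theo:levi}}]
Let $(Z_i)$ be the upper central series of $G$. For large $i$ the group $Z_{i+2}/Z_i$ is finite, hence central in the definably connected group $G/Z_i$. So the series stops at some $Z=Z_m$ with $m\geq1$, and $\bar G=G/Z$ is centerless. As $Z$ is nilpotent, the solvable radical of $\bar G$ is the image $\bar R$ of $R$. Take $\bar S\leq\bar G$ from Proposition \ref{prop:centerless}, let $L$ be its preimage in $G$, and set
\[
S=L^{(m)}.
\]
For any subgroup $P$ of $L$ we have
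\begin{equation}\label{eq:core}
L=ZP\ \Longrightarrow\ P^{(m)}=S.
\end{equation}
Indeed, $Z_{m-j}$ is central modulo $Z_{m-j-1}$, so taking commutators repeatedly gives $Z_{m-j}P^{(j)}=Z_{m-j}L^{(j)}$ for $j=0,\dots,m$.

Since $\bar S$ is perfect, $L=ZS$, and so $S$ is perfect by \eqref{eq:core}. Since $G=RL$ and $G/R$ is perfect, $G=RS$. Thus $S$ is a perfect supplement.

To see that $S$ is minimal, let $P\leq S$ be any subgroup with $G=RP$. Then $\bar S=(\bar R\cap\bar S)\bar P$, where $\bar R\cap\bar S$ is finite, hence central in $\bar S$. Taking commutators gives $\bar P=\bar S$, and $P=S$ by \eqref{eq:core}.

Next let $P\leq S$ have the two properties listed in Definition \ref{dfn:levi}(ii). The first makes $P$ ind-definable. By saturation $G=RX$ for some definable $X\subseteq S$, so the second shows that $RP$ has finite index in $G$. By Lemma \ref{lem:supp}(a) and minimality, $P=S$. So $S$ is a Levi subgroup.

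\medskip
(1) Let $H$ be a supplement. By Proposition \ref{prop:centerless}, after conjugating $H$ we may assume that its image in $\bar G$ contains $\bar S$. Then $L=Z(H\cap L)$, and $S\subseteq H$ by \eqref{eq:core}. If $H$ is a Levi subgroup, its minimality forces $H=S$.

\medskip
(2) The group $Z$ is normal in $\Gamma$. Since $L=ZS$ and $S=L^{(m)}$, we have $N_\Gamma(S)=N_\Gamma(L)$, which is definable.
\end{proof}

\section{The Jordan--Chevalley decomposition}

\begin{proof}[\textbf{Proof of Theorem \ref{theo:main}}]
(1) By Fact \ref{fact:basic}(3), $N$ lies in $R$. Since $\mtf(R)$ is normal in $G$, it follows that $N=\mtf(R)$. So Fact \ref{fact:basic}(4) gives $R=NT$, and hence $G^0=NTS$, for every $0$-Sylow $T$ of $R$ and every Levi subgroup $S$ of $G^0$.

Fix such a $T$. By Lemma \ref{lem:frattini}, $G=N_G(T)R$, so $N_G(T)^0$ is a supplement in $G^0$. It contains a Levi subgroup $S$ by Theorem \ref{theo:levi}, and $S$ commutes with $T$ by Lemma \ref{lem:frattini}. Any other Levi subgroup has the form $S^g$, and commutes with the $0$-Sylow $T^g$ of $R$.

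\medskip
(2) Let $(T,S)$ be a commuting pair. The group $P=N_G(T)\cap N_G(S)$ is definable by Theorem \ref{theo:levi}(2). Let $g\in G$. Conjugation by $g$ is a definable automorphism of $G^0$, so $S^g$ is a Levi subgroup, and $S^{gx}=S$ for some $x\in G^0$. Now $T$ and $T^{gx}$ are $0$-Sylows of $R$ lying in the definable group $C_R(S)$. They are therefore $0$-Sylows of $C_R(S)$, and $T^{gxy}=T$ for some $y\in C_R(S)$. Thus $gxy\in P$, which shows that $G=PG^0$.

By Proposition \ref{prop:finite}, $P=FP^0$ for some finite subgroup $F$, and then $G=FG^0$. Finally, given any two of $F,N,T,S$, one normalizes the other. So these groups permute pairwise, and every product of them is a subgroup.
\end{proof}

\begin{rem}\label{rem:descent}
The theorem descends to any model $\M_0\prec\M$ over which $G$ is defined, for Levi subgroups that are ind-definable over $\M_0$. Such subgroups exist, because the construction of $L$ does not use saturation. If $S=\bigcup X_k$ is one of them, with the $X_k$ increasing and defined over $\M_0$, then for large $k$
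\[
G^0=RX_k,\qquad C_G(S)=C_G(X_k),\qquad N_G(S)=N_G(ZX_k),
\]
where $Z$ is the hypercenter of $G^0$. The existence of the conjugating elements in (1), and of a subgroup $F$ of a given order in (2), is therefore expressed by first-order sentences over $\M_0$.
\end{rem}

\end{document}
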